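\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\const}{const}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bE}{\mathbf E}
\newcommand{\bM}{\mathbf M}
\newcommand{\bk}{\mathbf k}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}

\title[Robust invariants in codimension three]{Bifurcations of the ``neutral eight'' polycycle: arbitrarily many robust invariants in codimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A ``neutral eight'' consists of a saddle with characteristic number one and two separatrix loops of this saddle. It is a degeneracy of codimension three.

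Goncharuk and Kudryashov found a class of vector fields on the sphere, also of codimension three, that carries any prescribed number of numerical invariants of its unfoldings. Their theorem needs an irrationality assumption, and applies only to unfoldings with exactly three parameters.

We show that the neutral eight gives arbitrarily many invariants free from both restrictions. Previously this was known in codimension four.
\end{abstract}
\maketitle

\section{Introduction}

Generic vector fields on the two-sphere are structurally stable \cite{AP,P}, and Arnold conjectured that so are generic finite-parameter families \cite[Sec.~I.3.2.8]{AAIS}. Ilyashenko, Kudryashov and Schurov \cite{IKS} disproved the conjecture: three-parameter unfoldings of the polycycle ``tears of the heart'' have a numerical invariant. This invariant is \emph{robust}, that is, it depends only on the unperturbed vector field and remains an invariant for unfoldings with any number of parameters. Further degeneracies of codimension three with one robust invariant were found in \cite{GKS}.

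Goncharuk and Kudryashov \cite[Theorem 1]{GK1} constructed, for each $N$, a submanifold of codimension three with $N$ functions $\Phi_1,\dots,\Phi_N$ on it. These functions are invariants of three-parameter unfoldings provided that their sum is irrational. If the sum is rational with denominator $q$, the theorem determines them up to an error $2/q$. The proof breaks down when a fourth parameter is added, and the authors conjecture that only the sum survives \cite[Sec.~6.2]{GK1}.

In \cite{GK2}, the same authors obtained arbitrarily many robust invariants in codimension \emph{four}, and deduced that five-parameter families may have functional invariants. They also found three-parameter families with infinitely many invariants; these depend on the unfolding and are not robust. More recently, Ilyashenko, Minkov and Shilin found additional invariants of ``tears of the heart'' under a Liouville-type condition \cite{IMS1}. They also showed that under a Diophantine condition the standard one-parameter subfamily with one winding separatrix on each side has only two invariants \cite{IMS2}.

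We prove that there are arbitrarily many robust invariants already in codimension three, with no arithmetic assumptions. This strengthens both \cite[Theorem 1]{GK1} and the theorem of \cite{GK2} on robust invariants. The codimension cannot be lowered if generic two-parameter families are structurally stable, as is expected in \cite{IKS,GK2}.

We use a different polycycle, a double loop of a saddle with zero trace. For the cyclicity of double loops see \cite{JM}. Several tools are borrowed. Sparkling separatrix connections go back to \cite{MP}, and the idea of comparing numbers of turns on different sides of a polycycle is from \cite{IKS}. As in \cite{GK1}, our invariants are distances between separatrices in a rectifying chart. The new ingredient is a sharp inequality between \emph{three} numbers of turns, which holds however many parameters the family has.

\section{Preliminaries}

Let $\Vect(S^2)$ be the Banach space of $C^3$ vector fields on the sphere. A $d$-parameter \emph{local family} $V=\{v_\alpha\}$, $\alpha\in(\bbR^d,0)$, is assumed to be $C^3$ jointly in the parameter and the point of the sphere. For a submanifold $\bM\subset\Vect(S^2)$, let $\bM^{\pitchfork,d}$ be the set of $d$-parameter local families that are transverse to $\bM$ at $v_0\in\bM$.

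\begin{definition}
The \emph{characteristic number} of a saddle with eigenvalues $\lambda_-<0<\lambda_+$ is $|\lambda_-|/\lambda_+$.
\end{definition}

\begin{definition}
An \emph{equivalence} of two vector fields is a homeomorphism of the sphere that takes the oriented orbits of one field to those of the other. Local families $V$, $\tilde V$ are \emph{weakly equivalent} if there is a germ of a homeomorphism $h\colon(\bbR^d,0)\to(\bbR^d,0)$ such that for each small $\alpha$ there is an equivalence $H_\alpha$ between $v_\alpha$ and $\tilde v_{h(\alpha)}$.
\end{definition}

The maps $H_\alpha$ need not preserve orientation or depend continuously on $\alpha$. So the moderate equivalence used in \cite{IKS,GK1} implies the weak one.

\begin{definition}[cf.\ \cite{IKS,GK2}]
A map $\Phi$ defined on $\bM$ is a \emph{robust invariant} if $\Phi(v_0)=\Phi(\tilde v_0)$ for every $d\ge\operatorname{codim}\bM$ and every pair of weakly equivalent families $V,\tilde V\in\bM^{\pitchfork,d}$.
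\end{definition}

\begin{definition}
A \emph{nest} is a closed disc that is bounded by a cycle and contains exactly one singular point. Its \emph{depth} is the number of cycles in it.
\end{definition}

\section{Main Theorem}

\subsection{Existence theorem}

We first state the result in a form that does not mention the polycycle.

\begin{theorem}\label{thm:ex}
For each $N$ there exist a Banach submanifold $\bM_N\subset\Vect(S^2)$ of codimension $3$ and a surjective $C^1$ submersion $\Phi\colon\bM_N\to\bbR_+^N$ with the following property. For every $d\ge3$ and any two weakly equivalent families $V,\tilde V\in\bM_N^{\pitchfork,d}$ we have
\[
\Phi(v_0)=\Phi(\tilde v_0).
\]
All singular points of the vector fields from $\bM_N$ are hyperbolic.
\end{theorem}

\subsection{The polycycle ``neutral eight''}\label{sec:class}

Let $L$ be a saddle of $v$ with characteristic number $1$. Suppose that for $j=1,2$ its unstable separatrix $U_j$ coincides with its stable separatrix $S_j$, forming a loop $l_j$. We call this polycycle a \emph{neutral eight}. It splits the sphere into three open discs: $D_1$ and $D_2$ are bounded by $l_1$ and $l_2$, and $D_3$ is bounded by both loops.

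Put $c_j=\exp\int_{l_j}\dv v\,dt$. The Poincar\'e maps along $\partial D_1$, $\partial D_2$, $\partial D_3$ have multipliers $c_1$, $c_2$, $c_1c_2$. We assume that $c_1<1<c_1c_2$, and put
\begin{equation}\label{eq:gamma}
\gamma_1=-\ln c_1,\qquad \gamma_2=\ln c_2,\qquad \gamma_3=\gamma_2-\gamma_1,\qquad \theta=\gamma_1/\gamma_2 .
\end{equation}
Thus $\gamma_j>0$ and $0<\theta<1$.

\begin{definition}\label{def:class}
Let $N\ge3$. A vector field with such a polycycle belongs to $\bE_N$ if all its singular points and cycles are hyperbolic, and the following holds for $j=1,2,3$.
\begin{enumerate}
\item A closed curve without contact $C_j$ bounds a closed disc $K_j\subset D_j$. Every orbit that meets $D_j\setminus K_j$ crosses $C_j$ and winds onto $\partial D_j$, in forward time for $j=1$ and in backward time for $j=2,3$.
\item The disc $K_j$ contains disjoint nests $\cN_{j,k}$ of depths $3k+j$, $k=0,\dots,N$. Outside them it contains saddles $A_{j,1},\dots,A_{j,N}$ and no other singular points or cycles.
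\item For $j=2,3$, both unstable separatrices of $A_{j,k}$ wind onto $\partial\cN_{j,0}$, one stable separatrix comes from $\partial\cN_{j,k}$, and the other one, denoted by $e_{j,k}$, crosses $C_j$. For $j=1$ the same holds with time reversed.
\item Moving towards the polycycle along a cross-section in $D_j$, one meets the separatrices $e_{j,1},\dots,e_{j,N}$ in this cyclic order.
\end{enumerate}
\end{definition}

The index $k$ in $e_{j,k}$ is taken modulo $N$. After a small perturbation of $v\in\bE_N$, the curves $C_j$ remain without contact, conditions (2) and (3) persist, and $L$ is the only singular point outside the discs $K_j$. We keep the notation for the perturbed objects. An orbit crosses $C_j$ at most once, so no cycle or separatrix loop crosses it. A cycle located outside the discs $K_j$ has a singular point of index $1$, hence a whole disc $K_j$, on each side. Therefore \emph{a cycle outside the discs $K_j$ does not bound a nest.}

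The nests serve only as tags for separatrices, as suggested in \cite[Sec.~2.2]{GK2}.

\begin{lemma}\label{lem:tags}
Any equivalence between small perturbations of $v,\tilde v\in\bE_N$ takes $L$ to $\tilde L$, $e_{j,k}$ to $\tilde e_{j,k}$, and the orbits crossing $C_j$ onto the orbits crossing $\tilde C_j$.
\end{lemma}

\begin{proof}
The nests $\cN_{j,k}$ are exactly the maximal nests, and their depths are distinct, so $\cN_{j,k}$ goes to $\tilde\cN_{j,k}$. For $k\ge1$, only one separatrix has $\partial\cN_{j,k}$ as a limit set. This identifies $A_{j,k}$ and $e_{j,k}$, and $L$ is the remaining saddle. Finally, an orbit crosses $C_j$ if and only if exactly one of its two limit sets is a singular point or a cycle in $K_j$.
\end{proof}

\subsection{Poincar\'e maps}\label{sec:maps}

Consider an unfolding $\{v_\alpha\}$ of $v_0\in\bE_N$. Here we allow $\alpha$ to range in a Banach space, so that the unfolding may be a whole neighborhood of $v_0$ in $\Vect(S^2)$. Let $\lambda(\alpha)=1+\nu(\alpha)$ be the characteristic number of $L$. The next lemma is a version of the standard estimates on Dulac maps; we prove it in Section~\ref{sec:dulac}.

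\begin{lemma}\label{lem:dulac}
There are cross-sections $\Gamma_1$, $\Gamma_2$ to the loops, coordinates $x$ on them, $C^1$ functions $\eps_j(\alpha)$ and $c_j(\alpha)>0$, and a number $\kappa\in(0,1)$ with the following properties. The coordinate on $\Gamma_j$ vanishes on the local separatrix $S_j$, and is positive on the side of $D_j$. An orbit that starts at a point of $\Gamma_i$ with small $x\ne0$ arrives at $\Gamma_j$, where $j=i$ for $x>0$ and $j=3-i$ for $x<0$, at the point
\begin{equation}\label{eq:dulac}
\eps_j(\alpha)+c_j(\alpha)\sgn(x)\,|x|^{\lambda}e^{R}.
\end{equation}
Here $R=R_{ij}(x,\alpha)$ is $C^1$, and $|R|+|x\,\partial_xR|+\|\partial_\alpha R\|=O(|x|^\kappa)$ uniformly in $\alpha$.
\end{lemma}

Below, $R$ stands for any remainder of this kind, and $\kappa$ may be decreased. We define $\gamma_j(\alpha)$ by \eqref{eq:gamma}. When no argument is shown, $c_j$, $\gamma_j$ and $\theta$ are taken at $\alpha=0$.

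Put $p=-\eps_1$ and $a=\eps_2$. Let $F_1$ be the \emph{inverse} Poincar\'e map along $l_1$ in the coordinate $z=x+p$ on $\Gamma_1$. Let $F_2$ be the Poincar\'e map along $l_2$ in the coordinate $z=x$ on $\Gamma_2$. Let $F_3$ be the Poincar\'e map along the whole eight in the coordinate $z=-x$ on $\Gamma_2$. By \eqref{eq:dulac},
\begin{equation}\label{eq:F}
\begin{aligned}
F_1(z)&=p+\bigl(z/c_1(\alpha)\bigr)^{1/\lambda}e^{R},\\
F_2(z)&=a+c_2(\alpha)z^\lambda e^{R},\\
F_3(z)&=-a+c_2(\alpha)y^\lambda e^{R(y)},\qquad y=p+c_1(\alpha)z^\lambda e^{R}.
\end{aligned}
\end{equation}
These maps are increasing. We consider them on a segment $[0,z_*]$; the map $F_3$ is defined on the whole segment if $p\ge0$. We fix $z_*$ so small that the remainders are less than $\frac1{10}\min\gamma_j$ in absolute value for small $\alpha$.

For $\alpha=0$, choose consecutive intersection points $z_*>E_{j,0}>\dots>E_{j,N}$ of the separatrices with the cross-section, $E_{j,k}\in e_{j,k}$. They have smooth continuations $E_{j,k}(\alpha)$, and $F_j(E_{j,N}(\alpha))=E_{j,0}(\alpha)$. Put $J_j=(E_{j,N}(\alpha),E_{j,0}(\alpha)]$. For small $\alpha$ we have $F_j(z)>z$ on $[E_{j,N}(\alpha),z_*]$. The flow identifies $C_j$ with the circle obtained by gluing the ends of $J_j$.

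\begin{lemma}\label{lem:manifold}
For small $\alpha$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\eps_1=\eps_2=\nu=0$;
\item[(b)] $v_\alpha\in\bE_N$;
\item[(c)] $v_\alpha$ has a saddle with two loops, and each of its cycles bounds a nest.
\end{enumerate}
\end{lemma}

\begin{proof}
Under (a) we have $F_j(z)\ge e^{\gamma_j/2}z$ on $[0,z_*]$, which gives (b). Clearly, (b) implies (c).

Assume (c); the saddle must be $L$. The maps $F_1$, $F_2$ have no positive fixed points, since the corresponding cycles would not bound nests. So $F_j(z)>z$ on $(0,z_*]$ and $F_j(0)\ge0$ for $j=1,2$. If $F_j(0)>0$, then the iterates of $F_j(0)$ reach $J_j$. Then $S_1$ crosses $C_1$ or $U_2$ crosses $C_2$, which a loop cannot do. Thus $p=a=0$. Now the inequality $F_1(z)>z$ near zero forces $\lambda\ge1$, and $F_2(z)>z$ forces $\lambda\le1$.
\end{proof}

Perturbations supported near a point of $l_1$, near a point of $l_2$, and near $L$ show that $\eps_1,\eps_2,\nu$ have independent differentials on $\Vect(S^2)$. So $\bE_N$ is a submanifold of codimension three.

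\subsection{Rectifying charts and the invariant}

The next lemma is proved in Section~\ref{sec:chart}.

\begin{lemma}\label{lem:chart}
For $v\in\bE_N$ and $j=1,2,3$, there is a function $\xi_j$ on $(0,z_*]$ such that $\xi_j\circ F_j=\xi_j-\gamma_j$, and $\xi_j(z)=-\ln z+O(z^\kappa)$. The function $e^{-\xi_j}$ is a $C^1$ chart on $[0,z_*]$. Moreover, $\xi_j$ is $C^1$ in $(z,v)$.
\end{lemma}

Define
\[
\Phi_{j,k}(v)=\xi_j(E_{j,k})-\xi_j(E_{j,k-1}),\qquad j=1,2,3,\quad k=1,\dots,N.
\]
A $C^1$ chart that linearizes $F_j$ is unique up to a constant factor, so these numbers do not depend on our choices. Since $\sum_k\Phi_{j,k}=\gamma_j$, the map $\Phi=(\Phi_{j,k})$ takes values in the $(3N-1)$-dimensional cone
\[
\cP_N=\Bigl\{\varphi\in\bbR_+^{3N}\;\Big|\;\sum_k\varphi_{2,k}=\sum_k\varphi_{1,k}+\sum_k\varphi_{3,k}\Bigr\}.
\]
In Section~\ref{sec:range} we check that there are no other restrictions.

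\begin{lemma}\label{lem:range}
The map $\Phi\colon\bE_N\to\cP_N$ is a surjective $C^1$ submersion. Near each point of $\cP_N$ there is a $C^\infty$ family $v^\varphi\in\bE_N$ with $\Phi(v^\varphi)=\varphi$.
\end{lemma}

Here is the explicit form of the main result.

\begin{theorem}\label{thm:main}
For each $N\ge3$, the map $\Phi\colon\bE_N\to\cP_N$ is a robust invariant.
\end{theorem}

To obtain Theorem~\ref{thm:ex}, put $\bM_N=\bE_{\max(N,3)}$ and keep only $\Phi_{1,1},\dots,\Phi_{1,N}$.

\section{Proof of the Main Theorem modulo technical lemmas}

\subsection{Unfolding of the neutral eight}

Let $V\in\bE_N^{\pitchfork,d}$. By transversality, there are $C^1$ coordinates $(p,a,\nu,\eta)$ on its base, where $\eta\in(\bbR^{d-3},0)$. Put
\[
\Sigma_V=\{\alpha\mid v_\alpha\in\bE_N\}=\{p=a=\nu=0\}.
\]
Let $\Omega$ be the set of small $\alpha$ such that each of the curves $C_1$, $C_2$, $C_3$ is crossed by a separatrix of $L$.

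\begin{lemma}\label{lem:Omega}
A small $\alpha$ belongs to $\Omega$ if and only if $p>0$ and $F_j(z)>z$ on $[0,z_*]$ for $j=1,2,3$.
\end{lemma}

\begin{proof}
Suppose that $F_j(z')\le z'$ for some $z'\in[0,z_*]$. Then $F_j^{-1}$ maps the interval $(z',z_*]\supset J_j$ into itself. So an orbit crossing $C_j$ returns to the cross-section infinitely many times in one direction of time, and stays in $K_j$ in the other. It is not a separatrix of $L$. For $\alpha\in\Omega$, this argument with $j=1$ gives in particular $p=F_1(0)>0$, and then it applies to $j=2,3$.

Conversely, suppose that the inequalities hold. The separatrices $S_1$, $U_2$, $U_1$ pass through the points with $z$-coordinates
\[
p=F_1(0),\qquad a=F_2(0),\qquad b:=F_3(0),
\]
respectively. The iterates of these points reach $J_1$, $J_2$, $J_3$.
\end{proof}

In particular, $\Omega$ is open. Let $\alpha\in\Omega$. The map \eqref{eq:dulac} takes the interval $-p<x<0$ of $\Gamma_1$ onto the interval $-b<x<a$ of $\Gamma_2$. Hence $S_2$ meets $\Gamma_1$ at a point $z=p-q$ with $0<q<p$, and
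\begin{equation}\label{eq:gaps}
a=c_2(\alpha)q^\lambda e^{R},\qquad a+b=c_2(\alpha)p^\lambda e^{R}.
\end{equation}
Each orbit that crosses $C_1$ meets the interval $0<z\le p$ of $\Gamma_1$ once. It goes on to $C_2$ if $p-q<z<p$, and to $C_3$ if $0<z<p-q$.

\subsection{Numbers of turns and sparkling connections}

Put $t_{j,k}=\xi_j(E_{j,k})/\gamma_j$, where everything refers to $v_0$. Extend this sequence to $k\in\bbZ$ by $t_{j,k+N}=t_{j,k}+1$.

Suppose that $F_j(z)>z$ on $[0,z_*]$. Let $\chi$ be the piecewise affine map with nodes $E_{j,k}(\alpha)\mapsto E_{j,k}$, $k=0,\dots,N$. Put $t_j^\alpha=\xi_j\circ\chi/\gamma_j$ on $J_j$, and extend this function to $[0,E_{j,0}(\alpha)]$ by the rule
\[
t^\alpha_j\circ F_j=t^\alpha_j-1 .
\]
It is decreasing in $z$ and continuous in $(z,\alpha)$. As $\alpha\to0$, it tends to $\xi_j/\gamma_j$ uniformly away from $z=0$. Taken modulo $1$, it is a chart on $C_j$, in which $e_{j,k}$ has the coordinate $t_{j,k}$.

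Define the continuous functions on $\Omega$
\[
T_1=t_1^\alpha(p),\qquad T_1'=t_1^\alpha(p-q),\qquad T_2=t_2^\alpha(a),\qquad T_3=t_3^\alpha(b).
\]
They are the real-valued numbers of turns made by $S_1$, $S_2$, $U_2$, $U_1$. Note that $T_1<T_1'<T_1+1$. A sparkling connection with $e_{j,k}$ occurs when the corresponding number of turns equals $t_{j,k}$ modulo~$1$.

\subsection{Plan of the proof}

For $p>0$, put
\begin{gather*}
u=-\ln p,\qquad \tau=\frac{a}{c_2p},\qquad I_j=\int_0^u\frac{dw}{r_j(w)},\\
r_1(w)=\gamma_1(\alpha)+\nu w,\qquad r_2(w)=\gamma_2(\alpha)-\nu w,\qquad r_3=r_2-r_1 .
\end{gather*}
We use the integrals $I_j$ only when $\alpha\to0$ and $\nu u\to0$. In this case $r_j\to\gamma_j$ uniformly on $[0,u]$.

In the chart $w=-\ln z$, the map $F_j$ is close to $w\mapsto w-r_j(w)$, so $T_j$ is close to $I_j$. The relation $r_2=r_1+r_3$ reflects the fact that a turn along the eight consists of a turn along each loop. For any $\vartheta$ it gives
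\begin{equation}\label{eq:CS}
\frac{\vartheta^2}{r_1}-\frac1{r_2}+\frac{(1-\vartheta)^2}{r_3}=\frac{(\vartheta r_2-r_1)^2}{r_1r_2r_3}.
\end{equation}
Consider the linear form
\[
Q_\vartheta(T)=\vartheta^2T_1-T_2+(1-\vartheta)^2T_3 .
\]
By \eqref{eq:CS}, the \emph{excess}
\begin{equation}\label{eq:X}
X:=Q_\theta(I_1,I_2,I_3)=\int_0^u\frac{(\theta r_2-r_1)^2}{r_1r_2r_3}\,dw
\end{equation}
is nonnegative, whatever the additional parameters $\eta$ are.

This yields a lower bound on $Q_\theta(T)$. We shall choose parameter values with three sparkling connections at which we control the excess. Their images in an equivalent family obey the lower bound for that family, which gives an inequality between the positions of separatrices of $v_0$ and $\tilde v_0$. Exchanging the families turns it into an equality.

\subsection{Estimates on the numbers of turns}

From now on, ``$\alpha\to0$'' refers to a sequence of parameter values, whose index we omit. The next two lemmas are proved in Sections~\ref{sec:iter} and~\ref{sec:rough}. Put
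\[
\omega(\tau)=-\frac1{\gamma_1}\ln\bigl(1-(1-e^{-\gamma_1})\tau\bigr).
\]
This is an increasing homeomorphism of $[0,1]$.

\begin{lemma}\label{lem:fine}
There are constants $B_1,B_2,B_3$ such that the following holds. Let $\alpha\to0$, $p>0$, $\nu u\to0$.
\begin{enumerate}
\item[(i)] If $\tau\to\tau_0\in(0,1)$, then eventually $\alpha\in\Omega$, and
\begin{gather*}
T_1=I_1+B_1+o(1),\qquad T_2=I_2-\frac{\ln\tau_0}{\gamma_2}+B_2+o(1),\\
T_3=I_3-\frac{\ln(1-\tau_0)}{\gamma_3}+B_3+o(1).
\end{gather*}
\item[(ii)] If $\alpha\in\Omega$, then $\tau=\omega^{-1}(T_1'-T_1)+o(1)$.
\end{enumerate}
\end{lemma}

Since $\gamma_3=(1-\theta)\gamma_2$, in case (i) we get
\begin{equation}\label{eq:Q}
Q_\theta(T)=X+g(\tau_0)+o(1),\qquad g(\tau)=\frac{\ln\tau-(1-\theta)\ln(1-\tau)}{\gamma_2}+Q_\theta(B).
\end{equation}

The assumption $\nu u\to0$ is not topological. The following lemma deduces it from the numbers of turns.

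\begin{lemma}\label{lem:rough}
Let $\alpha\to0$ in $\Omega$. Suppose that $T_1'-T_1$ is bounded away from zero, and $Q_\vartheta(T)$ is bounded from above for some fixed $\vartheta\in(0,1)$. Then $\vartheta=\theta$ and $\nu u\to0$.
\end{lemma}

For rational $\theta$ we shall also need to recover the excess from $T_1$ and $T_2$.

\begin{lemma}\label{lem:excess}
Suppose that $\theta(v_\alpha)$ is constant on $(\Sigma_V,0)$; for $d=3$ this is automatic. If a sequence satisfies the assumptions of Lemma~\ref{lem:fine}(i) and $X$ is bounded, then
\[
X=\frac4{3(1-\theta)}\cdot\frac{(T_2-\theta T_1)^2}{T_1}+o(1).
\]
\end{lemma}

\begin{proof}
We have $\theta r_2-r_1=\delta-(1+\theta)\nu w$, where $\delta=\theta\gamma_2(\alpha)-\gamma_1(\alpha)$. For any $\delta$, the integral of the square of this function over $[0,u]$ is at least $(1+\theta)^2\nu^2u^3/12$. So \eqref{eq:X} gives $\nu=O(u^{-3/2})$. The function $\delta$ is $C^1$ and vanishes on $\Sigma_V$, hence $\delta=O(|\nu|+p+a)=O(u^{-3/2})$. Therefore
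\[
X=\frac{(1+\theta)^2\nu^2u^3}{3\gamma_1\gamma_2\gamma_3}+o(1),\qquad
I_2-\theta I_1=\int_0^u\frac{r_1-\theta r_2}{r_1r_2}\,dw=\frac{(1+\theta)\nu u^2}{2\gamma_1\gamma_2}+o(\sqrt u).
\]
It remains to use $T_j=I_j+O(1)$ and $I_1\sim u/\gamma_1$.
\end{proof}

\subsection{Sequences of triple connections}

Consider tuples of integers $\bk=(k,k',k_2,k_3)$ with $k<k'<k+N$. Put
\begin{equation}\label{eq:Psi}
\tau_{k,k'}=\omega^{-1}(t_{1,k'}-t_{1,k}),\qquad
\Psi(\bk)=Q_\theta(t_{1,k},t_{2,k_2},t_{3,k_3})-g(\tau_{k,k'}).
\end{equation}
The numbers $\tau_{k,k'}$ form a finite subset of $(0,1)$.

\begin{lemma}\label{lem:test}
For each $\bk$ and $\beta>0$ there are a sequence $\alpha\to0$ in $\Omega$ and a sequence $n=(n_1,n_2,n_3)\in\bbZ^3$ such that $\nu u\to0$, $\tau\to\tau_{k,k'}$,
\begin{gather}
T_1=t_{1,k}+n_1,\qquad T_1'=t_{1,k'}+n_1,\qquad T_2=t_{2,k_2}+n_2,\label{eq:triple}\\
T_3=t_{3,k_3}+n_3-\beta+o(1),\label{eq:fourth}
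\end{gather}
and $X$ has a finite limit. If $\theta$ is irrational, this limit is zero.
\end{lemma}

\begin{proof}
We work in the three-parameter subfamily $\eta=0$.

\emph{Solving \eqref{eq:triple}.} Take any integer sequences with $n_1\to\infty$ and
\[
(n_2-\theta n_1)/\sqrt{n_1}\to\varrho\in\bbR .
\]
Use $u$, $\sigma=\nu u^2$ and $\tau$ as parameters. Suppose that $u\to\infty$, $\sigma=O(\sqrt u)$ and $0<\tau<1$. Then $\gamma_j(\alpha)=\gamma_j+O(u^{-3/2})$. Hence $X$ is bounded by \eqref{eq:X}, and
\[
(I_1,I_2)=\Lambda(u,\sigma)+\frac{\sigma^2}{3u}\bigl(\gamma_1^{-3},\gamma_2^{-3}\bigr)+o(1),\qquad
\Lambda(u,\sigma)=\Bigl(\frac u{\gamma_1}-\frac{\sigma}{2\gamma_1^2},\ \frac u{\gamma_2}+\frac{\sigma}{2\gamma_2^2}\Bigr).
\]
The linear map $\Lambda$ is invertible. Put $(u_0,\sigma_0)=\Lambda^{-1}(n_1,n_2)$. Then $\sigma_0$ is a constant multiple of $n_2-\theta n_1$, and $u_0\sim\gamma_1n_1$, so $\sigma_0^2/u_0$ converges.

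Substitute $u=u_0+\bar u$ and $\sigma=\sigma_0+\bar\sigma$. By Lemma~\ref{lem:fine}, on each compact subset of $\bbR^2\times(0,1)$ the continuous maps
\[
(\bar u,\bar\sigma,\tau)\mapsto(T_1-n_1,\ T_2-n_2,\ T_1'-T_1)
\]
are eventually defined, and converge uniformly to
\[
(\bar u,\bar\sigma,\tau)\mapsto\bigl(\Lambda(\bar u,\bar\sigma)-(0,\gamma_2^{-1}\ln\tau)+\const,\ \omega(\tau)\bigr).
\]
The limit is a homeomorphism of $\bbR^2\times(0,1)$ onto itself. By stability of the Brouwer degree, \eqref{eq:triple} eventually has a solution, with bounded $\bar u,\bar\sigma$ and with $\tau\to\tau_{k,k'}$.

\emph{Arranging \eqref{eq:fourth}.} By Lemma~\ref{lem:excess} for our subfamily, $X\to4\varrho^2/(3(1-\theta))$. So \eqref{eq:Q} gives
\begin{equation}\label{eq:T3}
T_3=\frac{n_2-\theta^2n_1}{(1-\theta)^2}+\frac{4\varrho^2}{3(1-\theta)^3}+\const+o(1),
\end{equation}
where the constant does not depend on $n_1,n_2,\varrho$. We need $T_3\bmod 1$ to tend to a prescribed point.

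Let $\theta=m'/m$ be rational. Take $n_1$ and $n_2=\theta n_1+\varrho\sqrt{n_1}+O(1)$ divisible by $(m-m')^2$. Then the first term in \eqref{eq:T3} is an integer, and it remains to choose $\varrho$.

Let $\theta$ be irrational. We put $\varrho=0$ and make the first term in \eqref{eq:T3} tend to the required point modulo $1$. If $(1-\theta)^{-2}$ is irrational, this is achieved by a choice of $n_2$ with $|n_2-\theta n_1|\le n_1^{1/3}$. If $(1-\theta)^{-2}$ is rational with denominator $m$, then $\theta^2/(1-\theta)^2$ is irrational, because $2\theta=1+\theta^2-(1-\theta)^2$. In this case we let $n_1$ run over a suitable subsequence, and take $n_2=\theta n_1+O(1)$ divisible by~$m$.
\end{proof}

\subsection{Comparing two equivalent families}

Let $V,\tilde V\in\bE_N^{\pitchfork,d}$ be weakly equivalent by means of $h$ and $H_\alpha$. Objects related to $\tilde V$ carry a tilde, and functions of its parameter are evaluated at $h(\alpha)$. By Lemma~\ref{lem:tags}, $h$ maps the germ of $\Omega$ at zero onto the germ of $\tilde\Omega$.

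\begin{lemma}\label{lem:shift}
There is a locally constant function $s=(s_1,s_2,s_3)\colon\Omega\to\bbZ^3$ such that
\[
\sgn(\tilde T_j-s_j-\tilde t_{j,k})=\sgn(T_j-t_{j,k})\qquad\text{for all }j\text{ and }k\in\bbZ,
\]
and the same holds for $T_1'$ with $j=1$. The corresponding function for $h^{-1}$ is $-s\circ h^{-1}$.
\end{lemma}

\begin{proof}
Fix $\alpha\in\Omega$. Send $x\in C_j$ to the point where the orbit of $H_\alpha(x)$ crosses $\tilde C_j$. By Lemma~\ref{lem:tags} and transversality, this is a homeomorphism $C_j\to\tilde C_j$. In our charts it takes $t_{j,k}$ to $\tilde t_{j,k}$ modulo $1$. As $N\ge3$, it preserves the orientations given by the charts. So it has an increasing lift $G_j\colon\bbR\to\bbR$ with $G_j(t_{j,k})=\tilde t_{j,k}$ for all $k$.

The separatrices $U_2$ and $U_1$ are the only separatrices of $L$ that cross $C_2$ and $C_3$, so they go to $\tilde U_2$ and $\tilde U_1$. On $C_1$, the orbits through the arc $(T_1,T_1')$ go on to $C_2$, and those through $(T_1',T_1+1)$ go on to $C_3$. Hence $S_1$ goes to $\tilde S_1$, and $S_2$ to $\tilde S_2$.

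Thus $s_j:=\tilde T_j-G_j(T_j)$ and $\tilde T_1'-G_1(T_1')$ are integers. The last one equals $s_1$, because both $\tilde T_1'-\tilde T_1$ and $G_1(T_1')-G_1(T_1)$ belong to $(0,1)$. This proves the claims about the signs and about $h^{-1}$.

Finally, the open sets $\{t_{j,k-1}<T_j<t_{j,k+1}\}$ cover $\Omega$. On such a set, $\tilde T_j-s_j$ stays in the interval $(\tilde t_{j,k-1},\tilde t_{j,k+1})$ of length less than one. Since $\tilde T_j\circ h$ is continuous, $s_j$ is locally constant.
\end{proof}

\begin{lemma}\label{lem:Psi}
We have $\tilde\theta=\theta$. Suppose in addition that either $\theta$ is irrational, or the function $v\mapsto\theta(v)$ is constant on both $(\Sigma_V,0)$ and $(\Sigma_{\tilde V},0)$. Then $\tilde\Psi(\bk)-\Psi(\bk)$ does not depend on $\bk$.
\end{lemma}

\begin{proof}
Choose a segment $[\tau_-,\tau_+]\subset(0,1)$ with all $\tau_{k,k'}$ in its interior. The set
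\[
W=\{0<p<\delta,\ \tau_-\le\tau\le\tau_+,\ |\nu|u<\delta,\ |\eta|<\delta\}
\]
is connected. By Lemma~\ref{lem:fine}(i), it lies in $\Omega$ if $\delta$ is small. So $s$ takes a single value $s^*$ on $W$. Define $\tilde W$ and $\tilde s^*$ in the same way for $\tilde V$ and $h^{-1}$.

Fix $\bk$ and $\beta>0$, and take the sequence from Lemma~\ref{lem:test}. It eventually lies in $W$. By \eqref{eq:Q},
\begin{equation}\label{eq:X1}
X=\Psi(\bk)+Q_\theta(n)-(1-\theta)^2\beta+o(1).
\end{equation}
In particular, $Q_\theta(n)$ is bounded. By Lemma~\ref{lem:shift}, eventually
\begin{align*}
\tilde T_1&=\tilde t_{1,k}+n_1+s_1^*,& \tilde T_1'&=\tilde t_{1,k'}+n_1+s_1^*,\\
\tilde T_2&=\tilde t_{2,k_2}+n_2+s_2^*,& \tilde T_3&<\tilde t_{3,k_3}+n_3+s_3^* .
\end{align*}
So $Q_\theta(\tilde T)$ is bounded from above. Lemma~\ref{lem:rough} for $\tilde V$ gives $\tilde\theta=\theta$ and $\tilde\nu\tilde u\to0$.

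By Lemma~\ref{lem:fine}(ii), $\tilde\tau\to\tilde\tau_{k,k'}$. Hence $h(\alpha)$ eventually lies in $\tilde W$, which shows that $\tilde s^*=-s^*$. Moreover, \eqref{eq:Q} applies to $\tilde V$ and gives
\begin{equation}\label{eq:X2}
0\le\tilde X\le\tilde\Psi(\bk)+Q_\theta(n)+Q_\theta(s^*)+o(1).
\end{equation}
In particular, $\tilde X$ is bounded.

We claim that $\liminf(\tilde X-X)\ge0$. If $\theta$ is irrational, this holds because $X\to0$. Under the other assumption, Lemma~\ref{lem:excess} applies to both families. Since $\tilde T_j=T_j+O(1)$ for $j=1,2$, it gives $\tilde X-X\to0$.

Subtract \eqref{eq:X1} from \eqref{eq:X2}, pass to the limit, and let $\beta\to0$. We get
\[
\tilde\Psi(\bk)+Q_\theta(s^*)\ge\Psi(\bk).
\]
Exchanging the families and using $\tilde s^*=-s^*$, we get the opposite inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that one of the additional assumptions of Lemma~\ref{lem:Psi} holds. Put $y_k=\exp(-\gamma_1t_{1,k})$, so that $y_{k+N}=e^{-\gamma_1}y_k$. Then
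\[
\tau_{k,k'}=\frac{y_k-y_{k'}}{(1-e^{-\gamma_1})y_k},\qquad
1-\tau_{k,k'}=\frac{y_{k'}-y_{k+N}}{(1-e^{-\gamma_1})y_k},\qquad
\theta^2t_{1,k}=-\frac{\theta\ln y_k}{\gamma_2}.
\]
After substitution in \eqref{eq:Psi}, the terms with $\ln y_k$ cancel:
\[
\Psi(\bk)=(1-\theta)^2t_{3,k_3}-t_{2,k_2}-\frac{\ln(y_k-y_{k'})-(1-\theta)\ln(y_{k'}-y_{k+N})}{\gamma_2}+\const .
\]
Varying $k_2$ and $k_3$, we see that $\tilde t_{j,k}-t_{j,k}$ does not depend on $k$ for $j=2,3$.

Next, put
\[
Z(k,k')=\frac{\ln(\tilde y_k-\tilde y_{k'})}{\tilde\gamma_2}-\frac{\ln(y_k-y_{k'})}{\gamma_2}.
\]
Since $\tilde\theta=\theta$, we have $Z(k+N,k'+N)=Z(k,k')$. Lemma~\ref{lem:Psi} for the pairs $(k,k')$ and $(k',k+N)$ gives
\[
Z(k,k')-(1-\theta)Z(k',k+N)=Z(k',k+N)-(1-\theta)Z(k,k')=\const .
\]
Hence $Z$ is constant. In other words, there is $C>0$ such that
\[
\tilde y_k-\tilde y_{k'}=C(y_k-y_{k'})^{\ell},\qquad \ell=\tilde\gamma_2/\gamma_2,\qquad k<k'<k+N .
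\]
As $N\ge3$, we may use the pairs $(0,1)$, $(1,2)$ and $(0,2)$. We get
\[
(y_0-y_1)^\ell+(y_1-y_2)^\ell=(y_0-y_2)^\ell,
\]
so $\ell=1$. Thus $\tilde\gamma_j=\gamma_j$ for all $j$. Summing the equalities $\tilde y_i-\tilde y_{i+1}=C(y_i-y_{i+1})$ over $i\ge k$, we get $\tilde y_k=Cy_k$. So $\tilde t_{1,k}-t_{1,k}$ does not depend on $k$ either. Since $\Phi_{j,k}=\gamma_j(t_{j,k}-t_{j,k-1})$, we have $\Phi(v_0)=\Phi(\tilde v_0)$.

Now consider the general case. Condition (c) of Lemma~\ref{lem:manifold} is topological, so $h$ maps $(\Sigma_V,0)$ onto $(\Sigma_{\tilde V},0)$. For small $\alpha\in\Sigma_V$, the germs of $V$ at $\alpha$ and of $\tilde V$ at $h(\alpha)$ are weakly equivalent and transverse to $\bE_N$. By the first claim of Lemma~\ref{lem:Psi}, $\theta(v_\alpha)=\theta(\tilde v_{h(\alpha)})$.

If $\theta$ is constant on $(\Sigma_V,0)$, then it is constant on $(\Sigma_{\tilde V},0)$ too, and we are done. Otherwise, this continuous function on a manifold takes irrational values at points $\alpha\in\Sigma_V$ arbitrarily close to zero. At these points $\Phi(v_\alpha)=\Phi(\tilde v_{h(\alpha)})$ by the first part of the proof. It remains to let $\alpha\to0$.
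\end{proof}

\section{Asymptotics of the numbers of turns and other technical lemmas}

\subsection{Correspondence maps: proof of Lemma~\ref{lem:dulac}}\label{sec:dulac}

In suitable smooth coordinates $(x_1,x_2)$, the local invariant manifolds of $L$ are graphs $x_1=\phi^s(x_2,\alpha)$ and $x_2=\phi^u(x_1,\alpha)$ of $C^3$ functions. Put $x=x_1-\phi^s$ and $y=x_2-\phi^u$. The function $\dot x=v^1-v^2\,\partial_{x_2}\phi^s$ vanishes at $x=0$, and its derivative in $x_1$ is $C^2$. So $\dot x/x$ is $C^2$, and similarly $\dot y/y$ is $C^2$. After a time change and a rescaling we get
\[
\dot x=x,\qquad \dot y=-y\bigl(\lambda+G(x,y,\alpha)\bigr),\qquad |x|,|y|\le1 .
\]
Here $G$ has bounded derivatives up to order two, $G(0,0,\alpha)=0$, and $\frac12\le\lambda+G\le2$. We take $\Gamma_1,\Gamma_2\subset\{y=\pm1\}$.

Consider the orbit that starts at $(\pm e^{-w},\pm1)$. The function $Y(t)=-\ln|y(t)|$ satisfies
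\begin{equation}\label{eq:ode}
\dot Y=\lambda+G(\pm e^{t-w},\pm e^{-Y},\alpha),\qquad Y(0)=0 .
\end{equation}
In logarithmic charts, the correspondence map to $\{x=\pm1\}$ is $D(w,\alpha)=Y(w)$. Since $Y\ge t/2$, the derivative of the right-hand side of \eqref{eq:ode} in $Y$ is $O(e^{-t/2})$, so its integral is bounded.

By the Gronwall inequality, on $[0,w/2]$ the solution differs by $O(e^{-w/2})$ from the solution that corresponds to $x\equiv0$. On $[w/2,w]$, replacing $y$ by $0$ changes $\int G\,dt$ by $O(e^{-w/4})$. Therefore
\begin{gather*}
D(w,\alpha)=\lambda w+d^s_\pm(\alpha)+d^u_\pm(\alpha)+P(w,\alpha),\qquad P=O(e^{-w/4}),\\
d^s_\pm=\int_0^1\frac{G(0,\pm y,\alpha)\,dy}{y\,(\lambda+G(0,\pm y,\alpha))},\qquad
d^u_\pm=\int_0^1G(\pm x,0,\alpha)\frac{dx}x .
\end{gather*}
The functions $d^s_\pm$, $d^u_\pm$ are $C^1$. The first depends only on the incoming separatrix, and the second only on the outgoing one.

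To estimate the derivatives of $P$, consider the $C^2$ function
\[
\Delta(w,\alpha)=P(w,\alpha)-P(w+1,\alpha)=D(w,\alpha)-D(w+1,\alpha)+\lambda .
\]
By the variational equations for \eqref{eq:ode} and the Gronwall inequality, its second derivatives are $O(w^3)$. Apply the inequality $|\Delta'|\le2\delta^{-1}\sup|\Delta|+\delta\sup|\Delta''|$ on segments of length $\delta=e^{-w/8}$. We see that the first derivatives of $\Delta$ are $O(e^{-w/9})$. The same then holds for $P(w,\alpha)=\sum_{i\ge0}\Delta(w+i,\alpha)$.

The correspondence map along $U_j$ from $\{x=\pm1\}$ to $\Gamma_j$ is a $C^3$ diffeomorphism. It has the form $y\mapsto\eps_j+y\,\psi_j(y,\alpha)$ with a non-vanishing $C^2$ function $\psi_j$. The composition has the form \eqref{eq:dulac}, except that its coefficient is the product of a factor $e^{-d^s}$ that depends on $i$ and a factor that depends on $j$. Multiplying the coordinate on each $\Gamma_i$ by the corresponding $e^{-d^s/\lambda}$, we make the coefficient depend on $j$ only. \qed

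\subsection{Rectifying charts: proof of Lemma~\ref{lem:chart}}\label{sec:chart}

On $\bE_N$ we have $p=a=0$ and $\lambda=1$. In the chart $w=-\ln z$, the map $F_j^{-1}$ has the form $w\mapsto w+\gamma_j(v)+P(w,v)$, where $P$ and its first derivatives are $O(e^{-\kappa w})$. Its iterates satisfy $w_n\ge w+n\gamma_j/2$. Hence $\partial_ww_n$ converges to a positive limit $1+O(e^{-\kappa w})$, and $\partial_vw_n=O(n)$. So the series
\[
\xi_j=\lim_{n\to\infty}\bigl(w_n-n\gamma_j(v)\bigr)=w+\sum_{n\ge0}P(w_n,v)
\]
converges together with its first derivatives. Its sum satisfies the required functional equation. We have $\xi_j=w+O(e^{-\kappa w})$ and $0<\partial_w\xi_j=1+O(e^{-\kappa w})$. Thus $de^{-\xi_j}/dz$ is positive and tends to $1$ as $z\to0$. \qed

\subsection{Iterates of the Poincar\'e maps: proof of Lemma~\ref{lem:fine}}\label{sec:iter}

Put $f_j(w)=-\ln F_j(e^{-w})$. Suppose that $p>0$, $\nu u=O(1)$ and $a=O(p)$. Then $z^\lambda/z$ and $z^{1/\lambda}/z$ are bounded away from $0$ and $\infty$ for $p\le z\le1$. So the terms $p$ and $a$ in \eqref{eq:F} contribute a relative error $O(p/z)$. If we drop these terms and the remainders, then $w-f_j(w)$ becomes $r_1/\lambda$, $r_2$, $r_2-\lambda r_1$ for $j=1,2,3$, respectively. Hence for some constant $M_0$,
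\begin{equation}\label{eq:step}
w-f_j(w)=r_j(w)+O\bigl(|\nu|+e^{-\kappa w}+e^{w-u}\bigr),\qquad M_0\le w\le u-M_0 .
\end{equation}

\begin{lemma}\label{lem:iter}
Let $\alpha\to0$, $p>0$, $\nu u\to0$, $a=O(p)$. Fix $j$, and suppose that for some $g_j>0$ we have $F_j(p\zeta)/p\to g_j+e^{\gamma_j}\zeta$ uniformly on bounded sets of $\zeta\ge0$. Then eventually $F_j(z)>z$ on $[0,z_*]$, and for any sequence $0\le\zeta_\alpha\to\zeta$,
\[
t_j^\alpha(p\zeta_\alpha)=I_j-\frac1{\gamma_j}\ln\Bigl(\zeta+\frac{g_j}{e^{\gamma_j}-1}\Bigr)+o(1).
\]
\end{lemma}

\begin{proof}
Write $\gamma=\gamma_j$ and $\zeta_*=g_j/(e^\gamma-1)$. Fix a large $M$. Below, the constants in $O(\cdot)$ do not depend on $M$, and $o(1)$ refers to $\alpha\to0$ with $M$ fixed.

By \eqref{eq:step}, eventually $\gamma/2\le w-f_j(w)\le2\gamma$ on $[M,u-M]$. For $z\le e^Mp$, the inequality $F_j(z)>z$ follows from the assumption. For $z\ge e^{-M}$ it follows from convergence to the unperturbed map. This proves the first claim.

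Put $z_i=F_j^i(p\zeta_\alpha)$, $w_i=-\ln z_i$, and $\Theta(w)=\int_0^w dw'/r_j(w')$, so that $\Theta(u)=I_j$. We split the orbit into three parts.

For a fixed $n$ we have $z_n/p\to e^{n\gamma}(\zeta+\zeta_*)-\zeta_*$. Fix $n$ such that this limit exceeds $e^M$. Then $w_n=u-n\gamma-\ln(\zeta+\zeta_*)+O(e^{-M})+o(1)$, so
\[
n+\Theta(w_n)=I_j-\gamma^{-1}\ln(\zeta+\zeta_*)+O(e^{-M})+o(1).
\]

Let $m>n$ be the first index with $w_m<M$. For $n\le i<m$, \eqref{eq:step} gives
\[
\Theta(w_i)-\Theta(w_{i+1})=1+O\bigl(|\nu|+e^{-\kappa w_i}+e^{w_i-u}\bigr).
\]
The points $w_i$ lie in $[M,u-M]$ and are at least $\gamma/2$ apart. Summing up and using $\nu u\to0$, we get
\[
m+\Theta(w_m)=n+\Theta(w_n)+O(e^{-\kappa M})+o(1).
\]

Finally, $M-2\gamma\le w_m<M$. So by Lemma~\ref{lem:chart},
\[
t_j^\alpha(z_m)=\xi_j(z_m)/\gamma+o(1)=\Theta(w_m)+O(e^{-\kappa M})+o(1).
\]
Since $t_j^\alpha(z_0)=m+t_j^\alpha(z_m)$, the required formula holds up to an error $O(e^{-\kappa M})+o(1)$. As $M$ is arbitrarily large, the lemma follows.
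\end{proof}

Now we prove Lemma~\ref{lem:fine}. Since $\nu u\to0$, we have $p^\lambda\sim p^{1/\lambda}\sim p$. In case (i), formulas \eqref{eq:F} show that Lemma~\ref{lem:iter} applies with
\[
g_1=1,\qquad g_2=c_2\tau_0,\qquad g_3=c_2(1-\tau_0).
\]
So eventually $\alpha\in\Omega$ by Lemma~\ref{lem:Omega}. Taking $p\zeta_\alpha=F_j(0)$, so that $\zeta=g_j$, we get
\[
T_j=I_j-\frac1{\gamma_j}\ln\frac{g_j}{1-e^{-\gamma_j}}+o(1).
\]
This proves (i).

In case (ii), \eqref{eq:gaps} gives $\tau=q/p+o(1)$. It suffices to consider a subsequence with $q/p\to\tau_0\in[0,1]$. Apply Lemma~\ref{lem:iter} with $j=1$ to $\zeta=1$ and to $\zeta=1-\tau_0$. Subtracting, we get $T_1'-T_1\to\omega(\tau_0)$, as required. \qed

\subsection{A priori estimate: proof of Lemma~\ref{lem:rough}}\label{sec:rough}

Up to $O(1)$, the number $T_j$ is the number of iterations of $F_j$ that bring $F_j(0)$ to $J_j$. In particular, $T_j\to+\infty$. So the assumption on $Q_\vartheta$ implies $T_1=O(T_2)$.

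\subsubsection*{Lower bounds on $T_1$ and $T_3$}
By \eqref{eq:gaps}, $a=o(\sqrt p)$. Hence the inequalities $F_j(\sqrt p)>\sqrt p$, $j=1,2$, show that $p^{1/\lambda-1}$ and $p^{\lambda-1}$ are bounded away from zero. Thus $\nu u=O(1)$. Now \eqref{eq:gaps} gives $a,b=O(p)$, so \eqref{eq:step} applies.

Pass to any subsequence on which $\nu u$ has a limit $\mu$. It suffices to show that $\vartheta=\theta$ and $\mu=0$. Put
\[
\rho_1(x)=\gamma_1+\mu x,\qquad \rho_2(x)=\gamma_2-\mu x,\qquad \rho_3(x)=\gamma_3-2\mu x .
\]
By \eqref{eq:step}, $w-f_j(w)=\rho_j(w/u)+o(1)$ uniformly for $w/u$ in compact subsets of $(0,1)$. The left-hand side is positive. So the affine functions $\rho_j$ are nonnegative on $[0,1]$ and positive on $[0,1)$. The numbers $\rho_1(1)$ and $\rho_3(1)$ cannot both vanish, hence $\rho_2=\rho_1+\rho_3$ is positive on $[0,1]$.

In the chart $w$, the orbit of $F_j(0)$ starts above $u-O(1)$. For a fixed $\delta>0$, it needs $u\bigl(\int_\delta^{1-\delta}dx/\rho_j+o(1)\bigr)$ steps to cross $[\delta u,(1-\delta)u]$. Therefore
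\begin{equation}\label{eq:lower}
\liminf\frac{T_j}u\ge\int_0^1\frac{dx}{\rho_j(x)},\qquad j=1,3,
\end{equation}
where the integrals may be infinite.

\subsubsection*{The size of $a$}
Since $p>0$, formula \eqref{eq:F} gives
\[
0<f_1'(w)=\frac{zF_1'(z)}{F_1(z)}\le\frac1\lambda+O(z^\kappa),\qquad z=e^{-w}\in(0,z_*].
\]
Iterate the segment $[p-q,p]$ by $F_1$ until its right end reaches $J_1$. This takes $T_1+O(1)$ steps. The last image has length $T_1'-T_1$ in the chart $t_1^\alpha$, and stays away from $z=0$. So its length in the chart $w$ is bounded away from zero.

For each $\delta>0$, eventually $f_1'\le e^\delta$ on all the intermediate images except for a bounded number of the last ones, and on those $f_1'$ is bounded. Hence $\ln\frac p{p-q}\ge e^{-o(T_1)}$, so $q/p\ge e^{-o(T_1)}$. By \eqref{eq:gaps},
\begin{equation}\label{eq:a}
-\ln a\le u+o(T_1).
\end{equation}
If $\nu\ge0$, then $F_1(z)\ge e^{\gamma_1/2}z$ on $[0,z_*]$, so $T_1=O(u)$. If $\nu\le0$, then $F_2(z)\ge e^{\gamma_2/2}z$, so $T_1=O(T_2)=O(-\ln a)$, and \eqref{eq:a} again gives $T_1=O(u)$. In both cases $-\ln a\le u+o(u)$.

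\subsubsection*{Upper bound on $T_2$ and conclusion}
Since $a>0$, we have $w-f_2(w)\ge r_2(w)-O(e^{-\kappa w})$ for all $w\ge-\ln z_*$. For $w\le u+o(u)$ we have $r_2(w)=\rho_2(w/u)+o(1)$, and $\rho_2$ is positive near $[0,1]$. Also, for a fixed $M$ the orbit of $a$ makes a bounded number of steps in $\{w\le M\}$ before it reaches $J_2$. Hence
\begin{equation}\label{eq:upper}
\limsup\frac{T_2}u\le\int_0^1\frac{dx}{\rho_2(x)} .
\end{equation}
Combine \eqref{eq:lower}, \eqref{eq:upper} and the identity \eqref{eq:CS} for the functions $\rho_j$:
\[
0\ge\liminf\frac{Q_\vartheta(T)}u\ge\int_0^1\frac{(\vartheta\rho_2-\rho_1)^2}{\rho_1\rho_2\rho_3}\,dx .
\]
So $\vartheta\rho_2\equiv\rho_1$. This means that $\vartheta\gamma_2=\gamma_1$ and $(1+\vartheta)\mu=0$. \qed

\subsection{Realization: proof of Lemma~\ref{lem:range}}\label{sec:range}

The map $\Phi$ is $C^1$ by Lemma~\ref{lem:chart}. A perturbation supported in a thin flow box around an arc of $e_{j,k}$ inside $K_j$ moves the point $e_{j,k}\cap C_j$ with non-zero speed. It changes neither the other such points nor the Poincar\'e maps. The resulting variations of $\Phi$ span all directions in which the numbers $\gamma_j$ are constant. Next, take a perturbation that is supported near a point of $l_j$, vanishes on $l_j$, and has a non-zero integral of the divergence along $l_j$. It changes $c_j$ with non-zero speed and preserves $c_{3-j}$. So $\Phi$ is a submersion.

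Let $\varphi\in\cP_N$. It prescribes the numbers $\gamma_j$, hence $c_1$ and $c_2$. Take a Morse function $\mathcal H$ on the sphere with two maxima, one minimum, and one saddle at level zero. Its Hamiltonian vector field has a neutral eight. Modify the field in a flow box on each loop $l_j$ so that crossing the box multiplies $\mathcal H$ by $c_j$ for small $|\mathcal H|$. Now the three Poincar\'e maps are linear in the chart $\mathcal H$, so $\xi_j=-\ln|\mathcal H|+\const$. Choose the curves $C_j$ close to the polycycle.

A vector field on a disc that satisfies conditions (2) and (3) of Definition~\ref{def:class} for $j=2,3$ is constructed as follows. Start with a radial sink. In each of $N$ disjoint sectors, create a source and a saddle connected to it (a Cherry cell). Then replace the sink and the sources by nests of the required depths. For $j=1$, reverse the time.

Replace the field in $K_j$ by this model, joined to $C_j$ through a collar. The correspondence map across the collar can be any orientation-preserving diffeomorphism of the circle. So, numbering the cells in the appropriate cyclic order, we can make the separatrices $e_{j,k}$ cross $C_j$ at the points prescribed by $\varphi$. Locally, all the steps can be performed smoothly in $\varphi$. \qed

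\section{Corollaries and questions}

\subsection{Smooth rigidity}

If $\Phi(v_0)=\Phi(\tilde v_0)$, then for a suitable constant the map $\tilde\xi_j^{-1}\circ(\xi_j+\const)$ conjugates $F_j$ to $\tilde F_j$ and matches the separatrices. It is linear in the $C^1$ charts $e^{-\xi_j}$ and $e^{-\tilde\xi_j}$. So Theorem~\ref{thm:main} can be restated as follows.

\begin{corollary}
Suppose that $v_0,\tilde v_0\in\bE_N$ have weakly equivalent unfoldings transverse to $\bE_N$, with any number of parameters. Then their loops have the same multipliers. For each $j$, the germs of their Poincar\'e maps along $\partial D_j$ are conjugate by a $C^1$ diffeomorphism that takes the points of $e_{j,k}$ to the points of $\tilde e_{j,k}$ for all $k$.
\end{corollary}

\subsection{Families with more parameters}

Robust invariants produce functional ones by an argument from \cite{IKS}, see also \cite[Sec.~2.4]{GK2}. For $V\in\bE_N^{\pitchfork,m+3}$, consider the germ
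\[
f_V\colon(\Sigma_V,0)\to\cP_N,\qquad f_V(\alpha)=\Phi(v_\alpha),\qquad \dim\Sigma_V=m .
\]

\begin{corollary}
Let $m\ge1$ and $N\ge3$. The germ $f_V$, considered up to a homeomorphism of its domain, is an invariant of the weak classification of the families $V\in\bE_N^{\pitchfork,m+3}$. Every $C^\infty$ germ $f\colon(\bbR^m,0)\to\cP_N$ is realized.
\end{corollary}

\begin{proof}
We have seen that $h$ maps $\Sigma_V$ onto $\Sigma_{\tilde V}$. Theorem~\ref{thm:main}, applied at each point of $\Sigma_V$, gives $f_V=f_{\tilde V}\circ h$. To realize $f$, take the family $v^{f(\eta)}+\alpha_1w_1+\alpha_2w_2+\alpha_3w_3$. Here $v^\varphi$ is given by Lemma~\ref{lem:range}, and the smooth fields $w_i$ span a complement to the tangent space of $\bE_N$ at $v^{f(0)}$.
\end{proof}

In particular, germs of curves in spaces of arbitrarily large dimension occur as invariants of four-parameter families. The construction of \cite{GK2} needs five parameters for this.

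\subsection{What is not proved}

Our theorem concerns a new class of vector fields. It says nothing about the rational case for ``tears of the heart'' itself, and does not contradict \cite[Conjecture 1]{GK1}. Also, as in \cite{GK1,GK2}, the number of our invariants grows with the number of saddles, and is finite for each fixed phase portrait. We do not answer the following question.

\begin{problem}
Is there a connected submanifold of codimension three in $\Vect(S^2)$ with infinitely many independent robust invariants?
\end{problem}

\end{document}
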